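\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\LRa}{\Leftrightarrow}
\newcommand{\IR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Lin}{\mathsf{V}}
\newcommand{\FG}{\mathsf{F}}
\newcommand{\AG}{\mathsf{A}}
\newcommand{\BG}{\mathsf{B}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[$\w^\w$-Bases in free objects: a short proof]{A Short Proof of the Banakh--Leiderman Theorems\\ on $\w^\w$-Bases in Free Objects}
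\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh and Leiderman related the existence of $\w^\w$-bases in the free (Abelian, Boolean) topological group and the free (locally convex) topological vector space of a uniform or Tychonoff space $X$ to properties of $X$. We prove their two main theorems in full, using only textbook facts. All five free objects get their bases from one lemma on suprema of prenorms, and separability is always deduced from one criterion. The argument also removes some hypotheses. In particular, it shows in ZFC that the free topological vector space of a uniform space $X$ has an $\w^\w$-base if and only if $X$ is separable and its uniformity has an $\w^\w$-base.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Main Results}

Metrizability of a topological group or a uniform space amounts to the existence of a decreasing base indexed by $\w$. Free objects of Topological Algebra are rarely metrizable, but they often have a decreasing base indexed by the set $\w^\w$ with its coordinatewise order.

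An {\em $\w^\w$-base} of a filter is a base $(B_\alpha)_{\alpha\in\w^\w}$ with $B_\beta\subset B_\alpha$ whenever $\alpha\le\beta$. For a topological group this term refers to the neighborhood filter of the unit $e$. A uniform space $X$ is {\em $\w^\w$-based} if its uniformity $\U_X$ has an $\w^\w$-base. Uniform spaces are non-empty and Hausdorff, vector spaces are real, and topological groups carry the two-sided uniformity.

We write $\FG_u(X)$, $\AG_u(X)$, $\BG_u(X)$, $\Lin_u(X)$ and $\Lc_u(X)$ for the free group, free Abelian group, free Boolean group and (twice) the vector space with basis $X$. Each has the finest topology that makes the inclusion of $X$ uniformly continuous. Here one takes group topologies in the first three cases, vector topologies for $\Lin_u(X)$, and locally convex topologies for $\Lc_u(X)$. This is the usual realization of the free objects defined by the extension property for uniformly continuous maps. Non-Hausdorff topologies may be included in the comparison, since one can join them with the free topology. A Tychonoff space is given its universal (finest compatible) uniformity, and then the subscript $u$ is dropped.

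The closest earlier results are the following.
\begin{enumerate}
\item[(a)] Compact $\w^\w$-based spaces are metrizable (Cascales and Orihuela \cite{CO}).
\item[(b)] The group $\AG_u(X)$ has an $\w^\w$-base exactly when $X$ is $\w^\w$-based, and for separable $X$ the same holds for $\FG_u(X)$ (Leiderman, Pestov and Tomita \cite{LPT}).
\item[(c)] For metrizable $X$, the space $\Lc(X)$ has an $\w^\w$-base exactly when $X$ is $\sigma$-compact (Gabriyelyan and K\c akol \cite{GK}, and independently \cite{BL}).
\item[(d)] Banakh and Leiderman \cite{BL} proved Theorems~\ref{t:U} and~\ref{t:T} below. They use explicit descriptions of the free topologies together with the theory developed in Banakh's memoir \cite{Ban}, which involves generalized metric spaces and analytic function spaces.
\item[(e)] Gong and Peng \cite{GP} recently computed the Tukey type of $\FG_u(X)$ in the case $\cov^\sharp(X)\le\add(X)$, using uniform covering trees.
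\end{enumerate}

We need some terminology from \cite{BL}. The cardinal $\add(X)$ is the least size of a family of entourages whose intersection is not an entourage. It is infinite and regular. If $X$ is a discrete uniform space, then $\add(X)=\infty$, which exceeds all cardinals. The cardinal $\cov^\sharp(X)$ is the least $\kappa$ such that, for each $U\in\U_X$, fewer than $\kappa$ balls $U[x]=\{y:(x,y)\in U\}$ cover $X$. The set $C_u(X)$ of uniformly continuous real functions is ordered pointwise.

A map $f$ from $X$ to a metric space is {\em $\w$-continuous} if for each $\e>0$ there are countably many entourages $V_n$ such that, for every $x\in X$, some $f(V_n[x])$ lies in the $\e$-ball around $f(x)$. The space $X$ is {\em $\IR$-universal} (resp.\ {\em $\w$-universal}) if all $\w$-continuous maps from $X$ to $\IR$ (resp.\ to separable metric spaces) are uniformly continuous. It is {\em $\IR$-complete} if the evaluation map $X\to\IR^{C_u(X)}$ is a closed topological embedding. A {\em $P$-space} is a space whose $G_\delta$-sets are open. Finally, $P\succcurlyeq Q$ means that there is a monotone map from the poset $P$ onto a cofinal subset of the poset $Q$, and
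$$\mathfrak e^\sharp=\sup\{\kappa^+:\kappa\text{ is an infinite regular cardinal and }\w^\w\succcurlyeq\kappa^\kappa\}.$$

The theorems compare the following conditions:
\begin{itemize}
\item[$(\AG)$] $\AG_u(X)$ has an $\w^\w$-base; the conditions $(\BG)$, $(\FG)$, $(\Lc)$, $(\Lin)$ are defined likewise;
\item[$(\U)$] $X$ is $\w^\w$-based;
\item[$(C)$] $\w^\w\succcurlyeq C_u(X)$;
\item[$(s)$] $X$ is separable;
\item[$(S)$] either $(s)$ holds or $\cov^\sharp(X)\le\add(X)$;
\item[$(\sigma)$] $X$ is $\sigma$-compact;
\item[$(\sigma')$] the non-isolated points of $X$ form a $\sigma$-compact set $X'$;
\item[$(D)$] the topology of $X$ is discrete.
\end{itemize}

\begin{theorem}[Banakh--Leiderman]\label{t:U} Let $X$ be a uniform space.
\begin{enumerate}
\item We have $(\U{\wedge}\sigma)\Ra(\U{\wedge}s)\Ra(\Lin)\Ra(\Lc)\LRa(\U{\wedge}C)$ and
$$(\U{\wedge}s)\Ra(\U{\wedge}S)\Ra(\FG)\Ra(\AG)\LRa(\BG)\LRa(\U).$$
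If $\w_1<\mathfrak b$, then also $(\Lin)\LRa(\U{\wedge}s)$.
\item If $X$ has $\IR$-complete completion, then $(\U{\wedge}C)\LRa(\Lc)\LRa(\Lin)\LRa(\U{\wedge}s)$.
\item If $X$ is $\IR$-universal, then $(\U{\wedge}C)\LRa(\Lc)\LRa(\Lin)\LRa(\U{\wedge}s)\LRa(\U{\wedge}\sigma)$.
\item If $X$ is separable, then $(\Lc)\LRa(\Lin)\LRa(\FG)\LRa(\AG)\LRa(\BG)\LRa(\U)$.
\item If $X$ is $\w$-universal and not a $P$-space, then the five conditions in \textup{(3)} are equivalent to each other and to $(\FG)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Banakh--Leiderman]\label{t:T} Let $X$ be a Tychonoff space.
\begin{enumerate}
\item We have $(\U{\wedge}C)\LRa(\Lc)\LRa(\Lin)\LRa(\U{\wedge}s)\LRa(\U{\wedge}\sigma)$ and
$$(\U{\wedge}\sigma)\Ra(\U{\wedge}S)\Ra(\FG)\Ra(\AG)\LRa(\BG)\LRa(\U).$$
If $\mathfrak e^\sharp=\w_1$ (in particular, if $\mathfrak b=\mathfrak d$), then also $(\FG)\LRa(\U{\wedge}S)$.
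\item If $X$ is not a $P$-space, then $(\U{\wedge}s)\LRa(\U{\wedge}\sigma)\LRa(\FG)$.
\item If $X$ is separable, then $(\Lc)\LRa(\Lin)\LRa(\FG)\LRa(\AG)\LRa(\BG)\LRa(\U)$.
\item If $X$ is metrizable, then
$$(\Lc)\LRa(\Lin)\LRa(\sigma)\Ra(D{\vee}\sigma)\LRa(\FG)\Ra(\AG)\LRa(\BG)\LRa(\sigma').$$
\end{enumerate}
\end{theorem}

The proofs are completed in Sections~\ref{s:pfU} and~\ref{s:pfT}. They use no result of \cite{BL} or \cite{Ban} and no explicit description of a free topology. Every $\w^\w$-base in a free object comes from Lemma~\ref{l:sup}. Every proof of separability is an application of Theorem~\ref{t:sep}, and $\sigma$-compactness then comes from the tree argument of Theorem~\ref{t:sigma}. A single wreath product (Lemma~\ref{l:wreath}) gives the necessary conditions for $(\FG)$, whether or not $X$ is a $P$-space.

\begin{remark} The proof gives more than is stated above. For every uniform space $X$:
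\begin{enumerate}
\item $(\Lin)\LRa(\U{\wedge}s)$ holds in ZFC, which answers the problem posed in \cite[\S6]{BL};
\item $(\FG)\LRa(\U{\wedge}s)$ holds whenever $\add(X)=\w$, with no universality assumption;
\item $(\FG)\LRa(\U{\wedge}S)$ holds if $\mathfrak e^\sharp=\w_1$.
\end{enumerate}
\end{remark}

\section{Reductions between posets}

For a finite sequence $s\in\w^{<\w}$, let $|s|$ be its length, $s\cat m$ its extension by $m$, and $\up s$ the set of all $\alpha\in\w^\w$ extending $s$. A family $(f_\alpha)_{\alpha\in\w^\w}$ of functions is {\em monotone} if $\alpha\le\beta$ implies $f_\alpha\le f_\beta$. The first lemma is standard.

\begin{lemma}\label{l:bound} Let $\alpha\in\w^\w$.
\begin{enumerate}
\item If the sets $F_n\subset\up(\alpha|n)$, $n\in\w$, are finite, then $\bigcup_nF_n$ is bounded in $\w^\w$.
\item If $\varphi:\w^\w\to\IR$ is monotone, then $\varphi\le n$ on $\up(\alpha|n)$ for some $n\in\w$.
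\end{enumerate}
\end{lemma}

\begin{proof} (1) The $k$-th coordinate equals $\alpha(k)$ on $F_n$ for $n>k$, so it takes finitely many values on the union.

(2) Otherwise there are $\beta_n\in\up(\alpha|n)$ with $\varphi(\beta_n)>n$, and an upper bound $\gamma$ of these has $\varphi(\gamma)>n$ for all $n$.
\end{proof}

The next lemma, known from \cite{Ban}, is needed only for the parenthesis in Theorem~\ref{t:T}(1).

\begin{lemma}\label{l:bd} If $\kappa$ is regular and uncountable and $\w^\w\succcurlyeq\kappa^\kappa$, then $\mathfrak b\le\kappa<\mathfrak d$. Hence $\mathfrak b=\mathfrak d$ implies $\mathfrak e^\sharp=\w_1$.
\end{lemma}

\begin{proof} Let $\psi:\w^\w\to\kappa^\kappa$ be monotone with cofinal image. The poset $\w^\w$ has a cofinal subset of size $\mathfrak d$. By diagonalization, $\kappa^\kappa$ has none of size $\le\kappa$. So $\kappa<\mathfrak d$.

For $\xi<\kappa$ choose $\alpha_\xi$ with $\psi(\alpha_\xi)(0)\ge\xi$. If $\kappa<\mathfrak b$, then every $\alpha_\xi$ lies below one of the countably many finite modifications of a single function. Then $\kappa$ many $\alpha_\xi$ lie below one $\beta$, which gives $\psi(\beta)(0)\ge\kappa$, a contradiction.
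\end{proof}

\section{Uniform spaces with an $\w^\w$-base}

We use the following textbook facts; see \cite{Eng} and \cite{Kel}.
\begin{itemize}
\item Every entourage contains $\{\rho<1\}$ for some uniformly continuous pseudometric $\rho$.
\item A set is totally bounded if and only if it has no infinite uniformly discrete subset. Here $D$ is {\em uniformly discrete} if some entourage contains no pair of distinct points of $D$.
\item Let $Y$ be paracompact, for instance metrizable or regular Lindel\"of. If every continuous real function on $Y$ is bounded on $B\subset Y$, then $\overline B$ is compact (being paracompact and, by Tietze's theorem, pseudocompact).
\item The universal uniformity of a paracompact space consists of all neighborhoods of the diagonal.
\end{itemize}
Recall also that a {\em network} is a family of sets such that every open set is a union of some of them. Spaces with a countable network are separable and hereditarily Lindel\"of.

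The following criterion develops the argument of Cascales and Orihuela \cite{CO}. The sets $U_s$ in its proof are also the basic tool of \cite{Ban}.

\begin{theorem}\label{t:sep} Let $X$ be an $\w^\w$-based uniform space and $(f_\alpha)_{\alpha\in\w^\w}$ a monotone family of real functions on $X$. Assume that every set on which each $f_\alpha$ is bounded above is totally bounded. Then $X$ has a countable network.
\end{theorem}

\begin{proof} Let $(U_\alpha)$ be an $\w^\w$-base of symmetric entourages. For $s\in\w^{<\w}$ put
$$U_s=\bigcap_{\beta\in\up s}U_\beta,\qquad N_s=\{x\in X:f_\beta(x)\le|s|\text{ for all }\beta\in\up s\}.$$
By Lemma~\ref{l:bound}(2), for all $x\in X$ and $\beta\in\w^\w$ there is $k$ with $x\in N_{\beta|k}$. Consider the countably many pairs $(M,s)$, where $M$ is a finite intersection of sets $N_t$ and $s\in\w^{<\w}$. Whenever $M$ can be covered by finitely many balls $U_s[d]$, $d\in X$, fix one such cover. We show that the countably many balls so chosen form a network.

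Fix $x\in X$ and $\alpha\in\w^\w$. Arrange the sets $N_t$ containing $x$ in a sequence, and let $M_n$ be the intersection of its first $n+1$ terms. It suffices to find $n$ such that $M_n$ is covered by finitely many $U_{\alpha|n}$-balls. Indeed, one of the chosen balls then satisfies
$$x\in U_{\alpha|n}[d]\subset U_\alpha[d]\subset U_\alpha U_\alpha[x].$$

Suppose there is no such $n$. Then each $M_n$ contains a set $A_n$ of $n+1$ points such that $(y,z)\notin U_{\alpha|n}$ for distinct $y,z\in A_n$. For each such pair choose $\beta\in\up(\alpha|n)$ with $(y,z)\notin U_\beta$. By Lemma~\ref{l:bound}(1), all these $\beta$, for all $n$, have an upper bound $\gamma$. So $U_\gamma$ contains no pair of distinct points of any $A_n$, and $A=\bigcup_nA_n$ is not totally bounded.

On the other hand, given $\beta\in\w^\w$, choose $k$ with $x\in N_{\beta|k}$. Then $A_n\subset M_n\subset N_{\beta|k}$ for all large $n$, so $f_\beta\le k$ at all but finitely many points of $A$. Thus each $f_\beta$ is bounded above on $A$, contrary to the assumption.
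\end{proof}

The next statement is essentially known. It goes back to Christensen \cite{Chr} and Calbrix \cite{Cal}; see also \cite{Ban}. The proof adapts to functions the tree method used in proofs of Christensen's theorem, cf.\ \cite{SR}, \cite{NPV}.

\begin{theorem}\label{t:sigma} Let $Y$ be a hereditarily Lindel\"of Tychonoff space and $(f_\alpha)_{\alpha\in\w^\w}$ a monotone family of real functions on $Y$. If every continuous real function on $Y$ lies below some $f_\alpha$, then $Y$ is $\sigma$-compact.
\end{theorem}

\begin{proof} Say that $s\in\w^{<\w}$ {\em controls} an open set $V$ if every continuous $h\ge0$ vanishing outside $V$ lies below $f_\alpha$ for some $\alpha\in\up s$. Let $O_s$ be the union of all open sets controlled by $s$, and put
$$Z_s=O_s\setminus\bigcup_{m\in\w}O_{s\cat m}.$$
We have $O_\emptyset=Y$. If $y\in O_s$, then $\sup_{\alpha\in\up s}f_\alpha(y)=\infty$ by complete regularity. So, by Lemma~\ref{l:bound}(2), there is no $\alpha$ with $y\in O_{\alpha|n}$ for all $n$. Hence the sets $Z_s$ cover $Y$.

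Each $O_s$ is a countable union of open sets controlled by $s$. It is therefore enough to show that $Z_s\cap V$ has compact closure whenever $s$ controls $V$. If it does not, some continuous function $g$ is unbounded on $Z_s\cap V$. The open sets $V_m=V\cap\{|g|>m\}$ form a locally finite family. Since $V_m$ meets $Z_s$, it is not controlled by $s\cat m$. So there is a continuous $h_m\ge0$, vanishing outside $V_m$, that lies below no $f_\alpha$ with $\alpha\in\up(s\cat m)$. The function $h=\sum_mh_m$ is continuous and vanishes outside $V$, so $h\le f_\alpha$ for some $\alpha\in\up s$. For $m=\alpha(|s|)$ this contradicts the choice of $h_m$.
\end{proof}

\begin{corollary}\label{c:X} Let $X$ be an $\w^\w$-based uniform space.
\begin{enumerate}
\item If $X$ is totally bounded or $\sigma$-compact, then $X$ is separable.
\item If $(C)$ holds and the completion of $X$ is $\IR$-complete, then $X$ is separable.
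\item If $(C)$ holds and $X$ is $\IR$-universal, then $X$ is $\sigma$-compact.
\end{enumerate}
\end{corollary}

\begin{proof} (1) Apply Theorem~\ref{t:sep} with $f_\alpha=0$ to $X$ or to its compact subspaces.

For (2) and (3), take a monotone cofinal family $(f_\alpha)$ in $C_u(X)$. If each $f_\alpha$ is bounded above on $B\subset X$, then every function in $C_u(X)$ is bounded on $B$. We check in both cases that such a set $B$ is totally bounded. Theorem~\ref{t:sep} then gives a countable network.

(2) The image of $B$ in $\IR^{C_u(\bar X)}$ has compact closure. Since the completion $\bar X$ is closed in this product, $B$ has compact closure in $\bar X$.

(3) Suppose $B$ contains a uniformly discrete set of distinct points $d_n$, $n\in\w$. Choose a uniformly continuous pseudometric $\rho$ with $\rho(d_n,d_m)\ge3$ for $n\ne m$. The function $x\mapsto\sum_nn\max\{0,1-\rho(x,d_n)\}$ is $\rho$-continuous, hence $\w$-continuous, hence in $C_u(X)$. It is unbounded on $B$, a contradiction.

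So $X$ is hereditarily Lindel\"of. Let $f:X\to\IR$ be continuous and $\e>0$. Choose entourages $V_x$ such that $f$ has oscillation less than $\e$ on $V_xV_x[x]$. Countably many balls $V_x[x]$ cover $X$, and the corresponding $V_x$ show that $f$ is $\w$-continuous. Thus $C_u(X)$ contains all continuous functions, and Theorem~\ref{t:sigma} applies.
\end{proof}

The implication $(\sigma')\Ra(\U)$ below is due to \cite{LPT} and its converse to \cite{Ban}.

\begin{proposition}\label{p:metr} For a metrizable space $X$ with its universal uniformity, $(\U)\LRa(\sigma')$.
\end{proposition}

\begin{proof} Fix a bounded compatible metric $\rho$ with open balls $B(z,r)$. Suppose that $X'=\bigcup_nK_n$ with each $K_n$ compact. Let $U_\alpha$ be the union of the diagonal and all squares $B(z,2^{-\alpha(n)})^2$ with $n\in\w$ and $z\in K_n$. These sets are neighborhoods of the diagonal. By compactness of the $K_n$, every neighborhood of the diagonal contains one of them. So $(\U)$ holds.

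Conversely, let $(U_\alpha)$ be an $\w^\w$-base of $\U_X$, and assume $X'\neq\emptyset$. The formula
$$f_\alpha(x)=1/\sup\{\rho(x,y):y\in U_\alpha[x]\},\qquad x\in X',$$
defines a monotone family of positive functions on the closed set $X'$. Given a continuous $g:X'\to\IR$, extend it continuously to $X$. The set $\{(x,y):g(x)\rho(x,y)<1\}$ is a neighborhood of the diagonal, so it contains some $U_\alpha$. Then $g\le f_\alpha$ on $X'$. In particular, a subset of $X'$ on which each $f_\alpha$ is bounded has compact closure, and so is totally bounded. Now apply Theorems~\ref{t:sep} and~\ref{t:sigma} to the uniform subspace $X'$.
\end{proof}

\section{Prenorms on free objects}

Let $G$ be any of the five free objects over a uniform space $X$. Statements covering all five are written multiplicatively. A {\em prenorm} on $G$ is a function $p:G\to[0,\infty]$ such that
$$p(e)=0,\qquad p(g^{-1})=p(g),\qquad p(gh)\le p(g)+p(h).$$
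On $\Lin_u(X)$ we also require $p(tv)\le p(v)$ for $|t|\le1$, and on $\Lc_u(X)$ we require $p(tv)=|t|p(v)$ for $t\ne0$. In each case, the supremum of a non-empty family of prenorms is a prenorm. We call $p$ {\em continuous} if $p(g)\to0$ as $g\to e$. It is classical that the sets $\{p\le1\}$, for finite continuous prenorms $p$, form a neighborhood base at $e$; see \cite[\S3.3]{AT} and \cite[\S2.7]{Jar}.

Let $\D$ be the filter on $G$ generated by the sets
$$U^\pm=\{yz^{-1},\,y^{-1}z:(y,z)\in U\},\qquad U\in\U_X.$$
The inclusion of $X$ is uniformly continuous for a group topology on $G$ exactly when $\D$ converges to $e$ in that topology. If $X$ is $\w^\w$-based, then $\D$ has an $\w^\w$-base.

\begin{lemma}\label{l:cont} A prenorm $p$ on $G$ is continuous in each of the following cases:
\begin{enumerate}
\item $G$ is $\AG_u(X)$ or $\BG_u(X)$, and $p\to0$ along $\D$;
\item $G$ is $\Lc_u(X)$ or $\Lin_u(X)$, $p\to0$ along $\D$, and $\lim_{t\to0}p(tx)=0$ for all $x\in X$;
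\item $G=\FG_u(X)$, and $p\to0$ along $g\D g^{-1}$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof} In cases (1) and (2), $p$ generates a topology of the relevant kind. In case (3), the prenorms $w\mapsto p(gwg^{-1})$, $g\in G$, generate a group topology. In this topology $\D$ converges to $e$, so it is contained in the free topology.
\end{proof}

\begin{lemma}\label{l:emb} For every $U\in\U_X$ there is a continuous prenorm $p$ on $G$ with $p(yz^{-1})\ge1$ for all $(y,z)\notin U$. Hence, if $G$ has an $\w^\w$-base, then $X$ is $\w^\w$-based.
\end{lemma}

\begin{proof} Take a uniformly continuous pseudometric $\rho\le1$ equal to $1$ outside $U$. For $G\ne\BG_u(X)$, extend the map $x\mapsto\rho(x,\cdot)\in\ell_\infty(X)$ to a homomorphism (or linear map) on $G$ and compose it with the norm. For $G=\BG_u(X)$ put
$$p(x_1+\dots+x_n)=\sup_{w\in X}\lambda\big([0,\rho(x_1,w))\,\triangle\cdots\triangle\,[0,\rho(x_n,w))\big),$$
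where $\lambda$ is Lebesgue measure. In all cases $p(yz^{-1})=\rho(y,z)$, and $p$ is continuous by Lemma~\ref{l:cont}. Consequently, if $(W_\alpha)$ is an $\w^\w$-base of $G$, then the entourages $\{(y,z):yz^{-1}\in W_\alpha\}$ form an $\w^\w$-base of $\U_X$.
\end{proof}

Countable families of convergent filters were used to build $\w^\w$-bases in \cite{LPT}, by means of symmetric products of sets. We use suprema of prenorms instead, in the spirit of the correspondence between pseudometrics and sequences of entourages in \cite{NT}.

\begin{lemma}\label{l:sup} Let $(\F_i)_{i\in I}$ be a non-empty countable family of filters on $G$, each converging to $e$ and having an $\w^\w$-base. If every prenorm that tends to $0$ along all $\F_i$ is continuous, then $G$ has an $\w^\w$-base.
\end{lemma}

\begin{proof} Let $(B_{i,\alpha})_{\alpha\in\w^\w}$ be an $\w^\w$-base of $\F_i$. For $a\in(\w^\w)^{I\times\w}$, let $q_a$ be the supremum of all prenorms $p$ such that
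$$p\le2^{-n}\ \text{ on }B_{i,a(i,n)}\qquad\text{for all }(i,n)\in I\times\w.$$
The prenorm $q_a$ satisfies the same inequalities, so it is continuous. If $a\le b$, then $q_a\le q_b$. Since the filters converge to $e$, every continuous prenorm lies below some $q_a$. So the sets $\{q_a\le1\}$ form a decreasing neighborhood base indexed by $(\w^\w)^{I\times\w}$, and this poset is isomorphic to $\w^\w$.
\end{proof}

\begin{corollary}\label{c:AB} For every uniform space, $(\AG)\LRa(\BG)\LRa(\U)$.
\end{corollary}

\begin{proof} Use Lemma~\ref{l:emb}, and Lemma~\ref{l:sup} with the single filter $\D$.
\end{proof}

We shall twice construct a prenorm by averaging over partitions of $X$. This is a form of the step-function construction of Hartman and Mycielski \cite{HM}; a similar integral appears in \cite[Lemma 3.1]{Rez}.

Let $D\subset X$ be uniformly discrete. Fix a uniformly continuous pseudometric $\rho$ with $\rho(d,d')\ge3$ for distinct $d,d'\in D$. For $t\in(0,1)$ define $\pi_t:X\to D\sqcup\{0\}$ by
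\begin{equation}\label{e:pi}
\pi_t(x)=\begin{cases}d&\text{if $d\in D$ and $\rho(x,d)<t$,}\\0&\text{if there is no such $d$.}\end{cases}
\end{equation}
Then $\pi_t(d)=d$ for $d\in D$, and each $t\mapsto\pi_t(x)$ is a step function with at most two values. Moreover,
\begin{equation}\label{e:meas}
\lambda\{t:\pi_t(y)\ne\pi_t(z)\}\le\rho(y,z)\qquad\text{whenever }\rho(y,z)<1.
\end{equation}
Indeed, at most one $d\in D$ is at distance less than $1$ from $\{y,z\}$, and $\pi_t(y)\ne\pi_t(z)$ forces $t$ to lie between $\rho(y,d)$ and $\rho(z,d)$.

\section{Free (locally convex) topological vector spaces}

\begin{theorem}\label{t:L} For every uniform space, $(\Lin)\Ra(\Lc)\LRa(\U{\wedge}C)$.
\end{theorem}

\begin{proof} Suppose $\Lin_u(X)$ or $\Lc_u(X)$ has an $\w^\w$-base $(W_\alpha)$. Then $(\U)$ holds by Lemma~\ref{l:emb}. Let $p_\alpha$ be the Minkowski functional of the absolutely convex hull of $W_\alpha$. The restrictions $p_\alpha|X$ form a monotone family in $C_u(X)$. Every $f\in C_u(X)$ extends to a continuous linear functional $\bar f$. We have $|\bar f|\le1$ on some $W_\alpha$, and then $|\bar f|\le p_\alpha$. This proves $(C)$.

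Now assume $(\U{\wedge}C)$, and take a monotone cofinal family $(f_\alpha)$ in $C_u(X)$ with $f_\alpha\ge1$. Let $\E$ be the filter on $\Lc_u(X)$ with the $\w^\w$-base
$$E_\alpha=\{tx:x\in X,\ |t|f_\alpha(x)\le1\}.$$
For each continuous seminorm $p$ there is $\alpha$ with $p|X\le f_\alpha$, and then $p\le1$ on $E_\alpha$. So $\E$ converges to $0$. A prenorm $p$ tending to $0$ along $\E$ is finite on $X$, so $p(tx)\to0$ as $t\to0$ for all $x\in X$. By Lemma~\ref{l:cont}(2), Lemma~\ref{l:sup} applies to the two filters $\D$ and $\E$.
\end{proof}

\begin{theorem}\label{t:V} For every uniform space, $(\Lin)\LRa(\U{\wedge}s)$.
\end{theorem}

\begin{proof} Assume $(\U)$, and let $Z\subset X$ be countable and dense. For $z\in Z$, the sets $\{tz:|t|\le2^{-\alpha(0)}\}$ are an $\w^\w$-base of a filter $\F_z$ converging to $0$. Suppose a prenorm $p$ tends to $0$ along $\D$ and all $\F_z$. For $x\in X$, $z\in Z$ and $|t|\le1$ we have
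$$p(tx)\le p(x-z)+p(tz),$$
and $p(x-z)$ can be made arbitrarily small by the choice of $z$. So $p(tx)\to0$ as $t\to0$. Lemmas~\ref{l:cont}(2) and~\ref{l:sup} give $(\Lin)$.

Conversely, let $(W_\alpha)$ be an $\w^\w$-base of $\Lin_u(X)$. Then $(\U)$ holds by Lemma~\ref{l:emb}. The functions
$$f_\alpha(x)=\min\{k\ge1:x/k\in W_\alpha\},$$
where $k$ ranges over the integers, form a monotone family. By Theorem~\ref{t:sep}, it suffices to show that on each uniformly discrete set $D$ of distinct points $d_n$, $n\in\w$, some $f_\alpha$ is unbounded.

Take $\pi_t$ from \eqref{e:pi}. Let $h_t$ be the linear functional such that, for $x\in X$, $h_t(x)=n$ if $\pi_t(x)=d_n$ and $h_t(x)=0$ if $\pi_t(x)=0$. Define a prenorm by
$$p(v)=\int_0^1\min\{1,|h_t(v)|\}\,dt.$$
It tends to $0$ along $\D$ by \eqref{e:meas}, and $p(rx)\le|r|\max_th_t(x)\to0$ as $r\to0$ for each $x\in X$. So $p$ is continuous, and $\{p<1\}$ contains some $W_\alpha$. Since $p(d_n/k)=1$ for $1\le k\le n$, we get $f_\alpha(d_n)>n$ for all $n$.
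\end{proof}

\section{Free topological groups}

In this section $F=\FG_u(X)$.

\begin{theorem}\label{t:Fsuf} For every uniform space, $(\U{\wedge}S)\Ra(\FG)$.
\end{theorem}

\begin{proof} First suppose that $X$ has a countable dense set $Z$, and let $H$ be the subgroup generated by $Z$. We apply Lemma~\ref{l:sup} to the filters $h\D h^{-1}$, $h\in H$. Let $p$ be a prenorm tending to $0$ along each of them.

For every $g\in F$ and $\e>0$ there is $h\in H$ with $p(gh^{-1})<\e$. This follows by induction on the length of $g$. Write $g=g_0x^\eta$ with $x\in X$ and $\eta=\pm1$, and choose $h_0\in H$ with $p(g_0h_0^{-1})<\e/2$. Then choose $z\in Z$ so close to $x$ that $p(h_0x^\eta z^{-\eta}h_0^{-1})<\e/2$, and put $h=h_0z^\eta$.

Now the inequality $p(gug^{-1})\le2p(gh^{-1})+p(huh^{-1})$ shows that $p\to0$ along $g\D g^{-1}$. So $p$ is continuous by Lemma~\ref{l:cont}(3), as required.

Next suppose that $\cov^\sharp(X)\le\kappa=\add(X)$. If $\kappa=\infty$, then $F$ is discrete. If $\kappa=\w$, then $X$ is totally bounded, hence separable by Corollary~\ref{c:X}(1). So let $\kappa$ be an uncountable cardinal. Let $\E$ be the filter generated by the sets $\bigcup_{g\in F}gU^\pm g^{-1}$, $U\in\U_X$. It has an $\w^\w$-base, and every prenorm tending to $0$ along $\E$ is continuous by Lemma~\ref{l:cont}(3). To apply Lemma~\ref{l:sup}, it remains to show that $\E$ converges to $e$.

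Let $p$ be a continuous prenorm and $N$ the subgroup $\{p=0\}$. Since $\kappa>\w$, for each $g\in F$ there is an entourage $U_g$ with $gU_g^\pm g^{-1}\subset N$. For $(y,z)\in U_g$ this means that $Ngy=Ngz$ and $Ngy^{-1}=Ngz^{-1}$. Fewer than $\kappa$ balls of $U_g$ cover $X$, so for each $g$ there are fewer than $\kappa$ cosets of the form $Ngx^{\pm1}$, $x\in X$. As $\kappa$ is regular and uncountable, induction on word length shows that $F=NT$ for some set $T$ with $|T|<\kappa$. Then $U=\bigcap_{g\in T}U_g$ is an entourage, and $gU^\pm g^{-1}\subset N$ for all $g\in F$.
\end{proof}

The next lemma says that conjugations by the points of a uniformly discrete set distort $\D$ independently of each other. Semidirect products were used in the study of free topological groups in \cite{Usp} and, in the form of affine groups of ordered fields, in \cite[\S9]{BL}. The homomorphisms below are modeled on the Magnus embedding \cite{Mag}.

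\begin{lemma}\label{l:wreath} Let $D\subset X$ be uniformly discrete and let $U_d\in\U_X$ for $d\in D$. Then there is a neighborhood $W$ of $e$ in $F$ such that $dyz^{-1}d^{-1}\notin W$ whenever $d\in D$ and $(y,z)\in X^2\setminus U_d$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:emb}, there are continuous prenorms $p_d$ on $\AG_u(X)$ with $p_d(y-z)\ge1$ for $(y,z)\notin U_d$. Let $\Gamma$ be the free Abelian group with basis $D$, and regard the maps $\pi_t$ of \eqref{e:pi} as maps into $\Gamma$. Let $M$ be the group of finitely supported functions $\Gamma\to\AG_u(X)$. Write $a[\gamma]$ for the function equal to $a$ at $\gamma$ and to $0$ elsewhere. The group $\Gamma$ acts on $M$ by $\eta\cdot a[\gamma]=a[\eta+\gamma]$. On the abstract group $M\rtimes\Gamma$ put
$$\|k\|=\min\Big\{1,\sup_{d\in D}p_d(k(d))\Big\}\ \text{ for }k\in M,\qquad\|k\|=1\ \text{ for }k\notin M.$$
This function is symmetric and subadditive, and it vanishes at the unit. Let $\theta_t:F\to M\rtimes\Gamma$ be the homomorphism with $\theta_t(x)=(x[0],\pi_t(x))$ for $x\in X$. For each $w\in F$, $t\mapsto\theta_t(w)$ is a step function. So
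$$p(w)=\int_0^1\|\theta_t(w)\|\,dt$$
is a prenorm on $F$. We show that $W=\{p<1\}$ works.

Fix $g\in F$, and let $\gamma_t$ be the $\Gamma$-coordinate of $\theta_t(g)$. If $\pi_t(y)=\pi_t(z)=\eta$, then multiplication in $M\rtimes\Gamma$ gives
\begin{equation}\label{e:conj}
\theta_t(gyz^{-1}g^{-1})=(y-z)[\gamma_t],\qquad\theta_t(gy^{-1}zg^{-1})=(z-y)[\gamma_t-\eta].
\end{equation}
As $t$ varies, $\gamma_t$ takes finitely many values. Let $S\subset D$ be the finite set of basis elements that occur in them. Since $\eta\in D\cup\{0\}$, an element $d\in D$ can equal $\gamma_t$ or $\gamma_t-\eta$ only if $d\in S$. Together with \eqref{e:meas}, this gives
$$p(gug^{-1})\le\rho(y,z)+\sum_{d\in S}p_d(y-z)\qquad\text{for }u\in\{yz^{-1},y^{-1}z\},\ \rho(y,z)<1.$$
So $p\to0$ along $g\D g^{-1}$, and $p$ is continuous by Lemma~\ref{l:cont}(3).

Finally, let $g=d\in D$ and $(y,z)\notin U_d$. Then $\gamma_t=d$ for all $t$. If $\pi_t(y)\ne\pi_t(z)$, then $\theta_t(dyz^{-1}d^{-1})\notin M$. Otherwise this element equals $(y-z)[d]$ by \eqref{e:conj}. In both cases its norm is $1$, so $p(dyz^{-1}d^{-1})=1$.
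\end{proof}

The functions $f_\alpha$ in the next proof are a variant of those used in \cite[\S9]{BL}.

\begin{theorem}\label{t:Fnec} Suppose that $\FG_u(X)$ has an $\w^\w$-base.
\begin{enumerate}
\item If $\add(X)=\w$, then $X$ is separable.
\item If $\mathfrak e^\sharp=\w_1$, then $X$ satisfies $(S)$.
\end{enumerate}
\end{theorem}

\begin{proof} A discrete uniform space satisfies $(S)$, so assume $\kappa=\add(X)\ne\infty$. Fix entourages $V_\xi$, $\xi<\kappa$, whose intersection is not an entourage. Let $(W_\alpha)$ be an $\w^\w$-base of $F$. For $x\in X$ the set
$$E_\alpha(x)=\{(y,z):xyz^{-1}x^{-1}\in W_\alpha\}$$
is an entourage. Hence the formula
$$f_\alpha(x)=\min\{\xi<\kappa:E_\alpha(x)\not\subset V_\xi\}$$
defines a monotone family of functions $X\to\kappa$.

Let $D\subset X$ be uniformly discrete and $\varphi\in\kappa^D$. Apply Lemma~\ref{l:wreath} to the entourages $U_d=\bigcap_{\xi\le\varphi(d)}V_\xi$, and choose $W_\alpha\subset W$. Then $E_\alpha(d)\subset U_d$, so $f_\alpha(d)>\varphi(d)$ for all $d\in D$. Thus the functions $f_\alpha|D$ are cofinal in $\kappa^D$.

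(1) If $\kappa=\w$, it follows that on each infinite uniformly discrete set some $f_\alpha$ is unbounded. As $X$ is $\w^\w$-based by Lemma~\ref{l:emb}, Theorem~\ref{t:sep} applies.

(2) By (1) we may assume $\kappa>\w$. If $\cov^\sharp(X)>\kappa$, then for some symmetric entourage $U$ at least $\kappa$ balls of $U$ are needed to cover $X$. Choosing points successively outside the previous balls, we get a uniformly discrete set $D$ of size $\kappa$. So $\w^\w\succcurlyeq\kappa^\kappa$ and $\mathfrak e^\sharp\ge\kappa^+>\w_1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:U}}\label{s:pfU}

1. Corollary~\ref{c:X}(1) and Theorems~\ref{t:V} and~\ref{t:L} give, in ZFC,
$$(\U{\wedge}\sigma)\Ra(\U{\wedge}s)\LRa(\Lin)\Ra(\Lc)\LRa(\U{\wedge}C).$$
The implication $(s)\Ra(S)$ is trivial. Theorem~\ref{t:Fsuf}, Lemma~\ref{l:emb} and Corollary~\ref{c:AB} give
$$(\U{\wedge}S)\Ra(\FG)\Ra(\U)\LRa(\AG)\LRa(\BG).$$

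2, 3. The first chain closes by Corollary~\ref{c:X}(2) and (3), respectively.

4. By (1), each of the listed conditions follows from $(\U{\wedge}s)$ and implies $(\U)$.

5. An $\w$-universal space is $\IR$-universal, so (3) applies. If $\add(X)>\w$, then countable intersections of neighborhoods of a point are neighborhoods, and $X$ is a $P$-space. So here $\add(X)=\w$, and $(\FG)\LRa(\U{\wedge}s)$ follows from (1) and Theorem~\ref{t:Fnec}(1).\qed

\section{Proof of Theorem~\ref{t:T}}\label{s:pfT}

For the universal uniformity, all continuous maps to metric spaces are uniformly continuous. So $X$ is $\w$-universal, and $C_u(X)$ is the set $C(X)$ of all continuous real functions.

1. Apply Theorem~\ref{t:U}(1,3), Theorem~\ref{t:Fnec}(2) and Lemma~\ref{l:bd}.

2, 3. These follow from Theorem~\ref{t:U}(5) and (4), respectively.

4. Proposition~\ref{p:metr} gives $(\U)\LRa(\sigma')$. Since $X'$ is closed, $(\sigma)$ implies $(\sigma')$, so $(\sigma)\LRa(\U{\wedge}\sigma)$. In view of (1), it remains to prove $(D{\vee}\sigma)\LRa(\FG)$. If $X$ is discrete, so is $\FG(X)$, and $(\sigma)\Ra(\FG)$ holds by (1). Conversely, a non-discrete metrizable space is not a $P$-space, so for such a space $(\FG)\Ra(\sigma)$ by (2).\qed

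\end{document}
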